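# Spectral drops in unbounded containers: existence at every volume, and a convex container with no optimal drop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize functions of the mixed Dirichlet–Neumann eigenvalues among subsets of an unbounded container. We prove existence at every prescribed volume, for every monotone lower semicontinuous function of finitely many eigenvalues, in a class that includes exterior, polyhedral, cylindrical and periodic containers. For the first eigenvalue in convex containers we find a sharp dependence on the dimension. In the plane, minimizers always exist. In every dimension $d\ge3$ there is a uniformly Lipschitz convex container with no minimizer of any volume. This container also has no isoperimetric region of any volume.

## 1. Introduction

A *container* is a nonempty open set $D\subset\mathbb R^d$, $d\ge2$, with no bounded component, that satisfies the cone condition: each point of $D$ is the vertex of a congruent copy, contained in $D$, of a fixed finite cone. Every unbounded connected uniformly Lipschitz open set is a container.

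For a quasi-open set $\Omega\subset D$ of finite measure, let $\lambda_j(\Omega;D)$ be the eigenvalues of the form $\int_D|\nabla u|^2$ on
$$H^1_0(\Omega;D)=\{u\in H^1(D): u=0\text{ q.e. on }D\setminus\Omega\}.$$
Sets are identified up to zero capacity, and $\lambda_j(\emptyset;D)=\infty$. The constrained and penalized spectral drop problems are
$$\min\{F(\lambda_1(\Omega;D),\dots,\lambda_k(\Omega;D)):|\Omega|=m\},\tag{C}$$
$$\min\{F(\lambda_1(\Omega;D),\dots,\lambda_k(\Omega;D))+\gamma|\Omega|\}.\tag{P}$$
Without scale invariance, solving (P) for all $\gamma>0$ need not solve (C) for all $m>0$.

### Previous results

Buttazzo and Velichkov [BV] introduced these problems and solved (C) in bounded domains. For unbounded domains they proved two general existence theorems, both for (P):

* $D$ is an exterior domain and $F$ is increasing and Lipschitz [BV, §5.1];
* $D\subset\mathbb R^2$ is the epigraph of a convex function on $\mathbb R$ and $F=\lambda_1$ [BV, §5.2].

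They also showed that existence can fail outside an unbounded convex set.

For $D=\mathbb R^d$, existence is due to Bucur [Bu] and Mazzoleni–Pratelli [MP]. Later existence results in unbounded containers concern torsion in cones [IPW], torsion in straight cylinders [CIP, LW], and $\lambda_1$ in cones under an additional condition [Af].

The analogous isoperimetric problem in unbounded convex bodies is studied in [LRV]. Antonelli and Glaudo [AG] constructed noncollapsed convex bodies in $\mathbb R^d$, $d\ge3$, without isoperimetric regions of *small* volume. Their examples do have isoperimetric regions of all large volumes. Whether large isoperimetric regions always exist in noncollapsed manifolds of nonnegative sectional curvature is asked in [An, Question 8].

### New results

**Theorem A.** *Let $D$ be any container and $k\ge1$. For every unbounded quasi-open $\Omega\subset D$ of finite measure there is a bounded quasi-open $\Omega'\subset D$ with*
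$$|\Omega'|<|\Omega|,\qquad \lambda_j(\Omega';D)<\lambda_j(\Omega;D)\quad(1\le j\le k).$$

We say that $D$ has *finite local complexity* if every sequence $x_n\in D$ has a subsequence with the following property. There are rigid motions $g_n$ and an open set $K$ such that $g_n(x_n)$ is bounded and, for each $R$,
$$g_n(D)\cap B_R=K\cap B_R\quad\text{for all large }n.$$
This class includes exterior domains, polyhedral containers (convex or not), cylinders, periodic containers, containers with finitely many cylindrical ends, and compact perturbations of all of these (see §4).

**Theorem B.** *Let $D$ be a container of finite local complexity. Let $F:[0,\infty]^k\to(-\infty,\infty]$ be lower semicontinuous and nondecreasing in each variable. Then (C) and (P) have bounded solutions for all $m,\gamma>0$.*

*Every solution of (P) with finite cost is bounded. Every solution of (C) is bounded if $F(\mu')<F(\mu)$ whenever $\mu_j'<\mu_j<\infty$ for all $j$.*

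This contains the first theorem of [BV] above, since their $F$ extends to $[0,\infty]^k$ by monotone limits. It adds the volume constraint, removes the Lipschitz assumption on $F$, and allows unbounded $\partial D$.

**Theorem C.** *Let $F=\lambda_1$.*

1. *In every unbounded open convex set $D\subset\mathbb R^2$, (C) and (P) have solutions for all $m,\gamma>0$, and all solutions are bounded.*
2. *For every $d\ge3$ there is a uniformly Lipschitz convex container $D\subset\mathbb R^d$ in which, for every $m>0$, the infimum in (C) is positive and is not attained. Consequently (P) has no solution for any $\gamma>0$.*
3. *In the container of part 2, for every $m>0$, no set of volume $m$ minimizes the relative perimeter.*

Part 1 extends the second theorem of [BV] to all unbounded planar convex sets and all volumes. Part 2 shows that the restriction to the plane is necessary, even for large volumes. Part 3 extends the nonexistence in [AG] for convex bodies from small volumes to all volumes. It answers the convex-body analogue of [An, Question 8] negatively. Our container has edges, and we make no claim about smooth manifolds.

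## 2. Preliminaries

We use standard facts on quasi-open sets from [HP]. In particular, $\{U\neq0\}$ is quasi-open for $U\in H^1(D;\mathbb R^k)$, and a quasi-open set of measure zero has capacity zero.

The cone condition gives $H^1(D)\subset L^{2d/(d-1)}(D)$, with a constant depending only on the cone [AF, Theorem 4.12]. By Hölder's inequality,
$$\int_Au^2\le C|A|^{1/d}\|u\|_{H^1(D)}^2\qquad(A\subset D\text{ measurable}).\tag{2.1}$$
With the interior Rellich theorem, this makes $H^1(D)\to L^2(A)$ compact when $|A|<\infty$. So the spectra above are discrete. Every component of a container has infinite measure.

Let $K$ be open and $p\in\{1,2\}$. We take $p=2$ until §6. Call a nonzero $u\in W^{1,p}(K)$ *$m$-admissible* if $|\{u\ne0\}|\le m$, and put
$$\mathcal R(u)=\frac{\int_K|\nabla u|^p}{\int_K|u|^p},\qquad \Lambda_K(m)=\inf\{\mathcal R(u):u\text{ is $m$-admissible}\}.$$
For $p=2$, $\Lambda_D(m)$ is the infimum in (C) with $F=\lambda_1$, and one is attained exactly when the other is.

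Suppose $K$ is invariant under translations in one direction. Compressing in that direction gives
$$\Lambda_K(\kappa m)\le\Lambda_K(m)\le\kappa^p\Lambda_K(\kappa m)\qquad(\kappa\ge1).\tag{2.2}$$
Suppose further that an $m$-admissible function $v$ on another open set can be transplanted to $W^{1,p}(K)$ by a bi-Lipschitz map whose differential is within a small $\delta$ of an orthogonal matrix. Then (2.2) gives
$$\mathcal R(v)\ge(1-C\delta)\Lambda_K(m).\tag{2.3}$$

Finally, if $\chi_i\ge0$ is a locally finite Lipschitz family with $\sum\chi_i^p=1$, then
$$\sum_i\int|\nabla(\chi_iu)|^p\le\int|\nabla u|^p+\int|u|^p\sum_i|\nabla\chi_i|^p.\tag{2.4}$$
This is the IMS localization formula for $p=2$ and the triangle inequality for $p=1$.

## 3. Proof of Theorem A

We cut off a tail of $\Omega$ and spend half of the saved volume on a deformation that lowers the first $k$ eigenvalues. In $\mathbb R^d$ this deformation can be a dilation, as in [MP]. Here it comes from unique continuation. The use of Almgren's frequency for a related purpose, with one eigenfunction, appears in [RTV].

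For $X\in C_c^1(D;\mathbb R^d)$ let
$$Q_{X,\lambda}(u)=\int_D(|\nabla u|^2-\lambda u^2)\operatorname{div}X-2\nabla u\cdot DX\,\nabla u .$$
This is the derivative at $s=0$ of $\int(|\nabla u_s|^2-\lambda u_s^2)$, where $u_s=u\circ(\mathrm{id}+sX)^{-1}$.

**Lemma 1.** *Let $v_1,\dots,v_l$, $l\geq1$, be nonzero eigenfunctions of $\Omega$, with eigenvalues $\mu_i$. Then $\sum_iQ_{X,\mu_i}(v_i)\neq0$ for some $X$.*

*Proof.* Suppose that the sum vanishes for all $X$. Put $V=(v_1,\dots,v_l)$, $\mu=\max\mu_i$ and $\Theta=\sum\mu_iv_i^2\le\mu|V|^2$. Take a ball $B_{r_0}(x_0)\Subset D$ on which $V\not\equiv0$, and translate so that $x_0=0$. For $r\le r_0$ use Kukavica's weight $\omega=(r^2-|x|^2)_+$, and set
$$H(r)=\int|V|^2\omega,\qquad I(r)=\int(|\nabla V|^2-\Theta)\omega^2,\qquad Z=(x\cdot\nabla)V.$$
Testing the equation of $v_i$ with $\omega^2v_i$ gives $I=4\int\omega\,V\cdot Z$. The identity $\int\operatorname{div}(x\omega|V|^2)=0$ gives
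$$rH'=(d+2)H+I/2.$$
For $X=x\omega^2$ we have $\operatorname{div}X=(d+4)\omega^2-4r^2\omega$ and $DX=\omega^2\mathrm{Id}-4\omega\,x\otimes x$. The hypothesis therefore gives
$$rI'=(d+2)I-2\int\Theta\omega^2+8\int\omega|Z|^2 .$$
By Cauchy–Schwarz, $I^2\le16H\int\omega|Z|^2$. Hence, wherever $H>0$,
$$r\Big(\frac IH\Big)'=\frac{8\int\omega|Z|^2-2\int\Theta\omega^2}{H}-\frac{I^2}{2H^2}\ge-2\mu r^2 .$$
So $I/H$ and $rH'/H$ are bounded above on $\{r\le r_0:H(r)>0\}$. Integrating, we obtain for all $0<r\le r_0$
$$H(r)>0,\qquad H(r)\le CH(r/2),\qquad I(r)\le CH(r).\tag{3.1}$$

In particular $x_0\in\operatorname{supp}V$. Thus the support of $V$ is open as well as closed in $D$, so it contains a component of $D$. That component has infinite measure, so it contains a density point of $\{V=0\}$. Center the balls at this point. By (3.1), for small $r$,
$$r^2\int_{B_r}|\nabla V|^2\le r^{-2}\big(I(2r)+4\mu r^2H(2r)\big)\le C\int_{B_r}|V|^2 .$$
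The rescaled form of (2.1) on a ball now gives
$$0<\int_{B_r}|V|^2\le C\Big(\frac{|\{V\ne0\}\cap B_r|}{r^d}\Big)^{1/d}\int_{B_r}|V|^2,$$
which is false for small $r$. ∎

Let $U=(u_1,\dots,u_k)$ consist of orthonormal eigenfunctions for $\lambda_j=\lambda_j(\Omega;D)$. Let $E^\lambda=\operatorname{span}\{u_j:j\le k,\ \lambda_j=\lambda\}$.

**Lemma 2.** *There is one field $X$ such that $Q_{X,\lambda}$ is negative definite on $E^\lambda$ for every $\lambda\in\{\lambda_1,\dots,\lambda_k\}$.*

*Proof.* The tuples $(Q_{X,\lambda}|_{E^\lambda})_\lambda$ form a linear subspace of $\bigoplus_\lambda\operatorname{Sym}(E^\lambda)$. Suppose it misses the open convex cone of negative definite tuples. By separation, it is then orthogonal to a nonzero positive semidefinite tuple $(P_\lambda)$. Writing each $P_\lambda$ as a sum of tensors $v\otimes v$ contradicts Lemma 1. ∎

Put $e(R)=\int_{D\setminus B_R}|U|^2$ and $m(R)=|\Omega\setminus B_R|>0$. Both tend to $0$ as $R\to\infty$. For $0<\delta\le1$ let $\zeta$ be a cutoff with values in $[0,1]$, equal to $1$ on $B_R$ and to $0$ off $B_{R+\delta}$, with $|\nabla\zeta|\le1/\delta$.

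For $u=\sum\xi_ju_j$ write $Lu=\sum\lambda_j\xi_ju_j$. Testing with $\psi^2u$, for bounded Lipschitz $\psi$, gives
$$\int|\nabla(\psi u)|^2=\int\psi^2u\,Lu+\int|\nabla\psi|^2u^2.$$
With $\psi=\zeta$ and $|\xi|=1$ we get
$$\Big|\int|\nabla(\zeta u)|^2-\int|\nabla u|^2\Big|+\Big|\int(\zeta u)^2-\int u^2\Big|\le C\delta^{-2}e(R).\tag{3.2}$$
With $\psi=1-\zeta$ and (2.1) we get
$$e(R+\delta)\le C\,m(R+\delta)^{1/d}\,\delta^{-2}e(R).\tag{3.3}$$

**Lemma 3.** *There are $R_n\to\infty$ and $\delta_n\in(0,1]$ with $\delta_n^{-2}e(R_n)=o\big(m(R_n+\delta_n)\big)$.*

*Proof.* Otherwise $m(R+\delta)\le C\delta^{-2}e(R)$ for all large $R$ and all $\delta\le1$. We apply De Giorgi's iteration. By (3.3), the numbers $y_i=e(R+1-2^{-i})$ satisfy $y_{i+1}\le C8^iy_i^{1+1/d}$. For large $R$ we have $Cy_0^{1/d}\le8^{-d}$, and induction gives $y_i\le8^{-di}y_0$. Thus $e(R+1)=0$, and so $m(R+2)=0$, a contradiction. ∎

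Fix $X$ from Lemma 2. For small $s>0$, the map $\mathrm{id}+sX$ is a diffeomorphism of $D$ that increases the measure of any set by at most $C_Xs$, for some $C_X>0$. Let $\zeta_n$ be the cutoffs given by Lemma 3, and set
$$s_n=\frac{m(R_n+\delta_n)}{2C_X},\qquad T_nu=(\zeta_nu)\circ(\mathrm{id}+s_nX)^{-1},\qquad \Omega_n=\{T_nU\ne0\}.$$
Then $\Omega_n$ is bounded and $|\Omega_n|\le|\Omega|-C_Xs_n$.

For large $n$, $\zeta_n=1$ near $\operatorname{supp}X$. By (3.2), uniformly on the unit sphere of $\operatorname{span}(u_1,\dots,u_j)$,
$$\int\big(|\nabla T_nu|^2-\lambda_j(T_nu)^2\big)=\int(|\nabla u|^2-\lambda_ju^2)+s_nQ_{X,\lambda_j}(u)+o(s_n).$$
The first term on the right is nonpositive and vanishes only on $E^{\lambda_j}$. In a neighborhood of its zero set on the sphere, $Q_{X,\lambda_j}\le-c<0$. Outside that neighborhood, the first term is at most $-c'<0$. So the left side is negative definite for large $n$. In particular $T_n$ is injective on this span, and the min–max principle gives $\lambda_j(\Omega_n;D)<\lambda_j$. This proves Theorem A. ∎

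## 4. Proof of Theorem B

We first check the examples of finite local complexity.

* **Cylindrical and periodic containers.** Suppose $D$ is invariant under a group $\Gamma$ of rigid motions and $D\subset\Gamma B_R$ for some $R$. Take $g_n\in\Gamma$.
* **Polyhedral containers.** Suppose membership in $D$ is determined by the signs of finitely many affine functions $\ell_j$. Along a subsequence, each $\ell_j(x_n)$ is bounded or tends to $\pm\infty$. Project $x_n$ onto the common kernel of the linear parts of the bounded ones, and translate by minus this projection.
* **Compact perturbations, including exterior domains.** If $x_n$ is bounded, take the identity. If $|x_n|\to\infty$, use the motions of the unperturbed container.
* **Finitely many cylindrical ends.** If $x_n$ diverges in one end, translate along its axis.

**Proposition 4.** *Let $D$ have finite local complexity. Suppose $|\Omega_n|\to m<\infty$ and $\lambda_j(\Omega_n;D)\to\mu_j\in[0,\infty]$ for $j\le k$. Then there is a bounded quasi-open $\Omega\subset D$ with $|\Omega|\le m$ and $\lambda_j(\Omega;D)\le\mu_j$ for $j\le k$.*

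*Proof.* We use Lions' concentration–compactness method. Discarding the indices with $\mu_j=\infty$, we may assume $\mu_k<\infty$. Let $U_n$ be the vector of the first $k$ orthonormal eigenfunctions of $\Omega_n$. It is bounded in $H^1$.

List distinct unit lattice cubes $Q_n^1,Q_n^2,\dots$ meeting $D$, in nonincreasing order of $|\Omega_n\cap Q|$, including all cubes for which this measure is positive. Then $|\Omega_n\cap Q_n^i|\le C/i$. Apply (2.1) to $U_n$ times a cutoff for each cube, and sum. This gives
$$\sum_{i>N}\int_{D\cap Q_n^i}|U_n|^2\le CN^{-1/d}.\tag{4.1}$$

Choose $x_n^i\in D\cap Q_n^i$. After a diagonal extraction, each distance $|x_n^i-x_n^{i'}|$ is bounded or tends to infinity. Boundedness is an equivalence relation on the indices. Let $\mathcal I$ contain one index from each class.

After a further extraction, finite local complexity gives motions $g_n^i$ and limits $K^i$ for $i\in\mathcal I$. Each $K^i$ satisfies the cone condition with the cone of $D$. It has no bounded component, since such a component would also be a component of $g_n^i(D)$ for large $n$. So $K^i$ is a container.

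Extracting again, $U_n\circ(g_n^i)^{-1}$ converges to some $U^i\in H^1(K^i;\mathbb R^k)$. On each $K^i\cap B_R$ the convergence is weak in $H^1$, almost everywhere, and, by (2.1), strong in $L^2$. Put $\Omega^i=\{U^i\ne0\}$.

For fixed $R$, any finitely many of the balls $(g_n^i)^{-1}B_R$ are disjoint for large $n$. Given $N$, finitely many such balls with $R$ large cover $Q_n^1,\dots,Q_n^N$. Hence (4.1), lower semicontinuity and Fatou's lemma give, for all $\xi\in\mathbb R^k$,
$$\sum_i\int(\xi\cdot U^i)^2=|\xi|^2,\qquad \sum_i\int|\nabla(\xi\cdot U^i)|^2\le\sum_j\mu_j\xi_j^2,\qquad\sum_i|\Omega^i|\le m .$$
By (2.1), $\lambda_1(\Omega^i;K^i)\ge c|\Omega^i|^{-1/d}-1$. So the direct sum of the Laplacians of the pairs $(\Omega^i;K^i)$ has discrete spectrum. By min–max, its $j$-th eigenvalue is at most $\mu_j$.

Keep only the at most $k$ summands that supply the first $k$ eigenvalues. By Theorem A in $K^i$, we may replace each remaining $\Omega^i$ by a bounded set without increasing its measure or its first $k$ eigenvalues. Say all these sets lie in $B_R$.

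For large $n$ the balls $(g_n^i)^{-1}B_{2R}$ are disjoint and $g_n^i(D)\cap B_{2R}=K^i\cap B_{2R}$. The eigenfunctions therefore transplant isometrically to $D$, and $\Omega=\bigcup_i(g_n^i)^{-1}\Omega^i$ has the required properties. ∎

Now take a minimizing sequence for (C) or (P), assuming as we may that the infimum is finite. The measures are bounded, because $F\ge F(0)>-\infty$. Pass to a subsequence as in Proposition 4. The resulting set satisfies
$$F(\lambda(\Omega;D))\le F(\mu)\le\liminf F(\lambda(\Omega_n;D)),\qquad|\Omega|\le\lim|\Omega_n|.$$
This solves (P). For (C), add $D\cap B_R$ to $\Omega$, with $R$ chosen to make the measure exactly $m$. The statements about all solutions follow from Theorem A. ∎

## 5. Planar convex containers: proof of Theorem C(1)

If $D$ contains a line, it is a plane, a half-plane or a strip, and Theorem B applies.

Otherwise its recession cone is a sector of opening less than $\pi$, possibly a ray. Take the $t$-axis along its bisector. The sets $\overline D\cap\{t\le T\}$ are compact. Put the origin at a minimum point of $t$ on $\overline D$. Then
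$$D=\{(t,y):t>0,\ -g_-(t)<y<g_+(t)\},$$
with $g_\pm\ge0$ concave and nondecreasing. The slopes $g_\pm'$ converge at infinity, so $D$ is uniformly Lipschitz.

Let $w_\pm=\lim_{t\to\infty} g_\pm$ and $w=w_++w_-\in(0,\infty]$. Let $S=\mathbb R\times(0,w)$.

**Step 1: if $|D\cap B_R|=m$, then $\lambda_1(D\cap B_R;D)\le\Lambda_S(m)$.** A similar comparison with distance balls is used for the isoperimetric problem in [AP].

Sets $E\subset S$ of finite measure satisfy
$$\operatorname{Per}(E;S)\ge J(|E|),\qquad J(v)=\min\{\sqrt{2\pi v},\,2w\}.$$
Indeed, doubling $S$ gives the plane or a flat cylinder, where the isoperimetric regions are discs or bands [HHM].

Let $u\ge0$ be $m$-admissible on $S$, with decreasing rearrangement $u^*$. By the coarea formula and Cauchy–Schwarz, for $0<a<b$,
$$J(a)^2\,(u^*(a)-u^*(b))^2\le(b-a)\int_{\{u^*(b)<u<u^*(a)\}}|\nabla u|^2.$$
Thus $u^*$ is locally absolutely continuous, and $\int_0^\infty J^2|(u^*)'|^2\le\int_S|\nabla u|^2$.

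Put $A(r)=|D\cap B_r|$ and write $A'(r)=r\theta(r)$. By convexity, $\theta$ is nonincreasing and at most $\pi$. Hence $A\ge r^2\theta/2$ and $(A')^2\le2\pi A$. If $w<\infty$, we also have
$$A'(r)\le r\sum_\pm\arcsin\min\{w_\pm/r,1\}\le\pi w/2.$$
So $A'\le J(A)$. The function $u^*(A(|x|))$ lies in $H^1_0(D\cap B_R;D)$ and has the same $L^2$ norm as $u$. Its Dirichlet energy is
$$\int|(u^*)'(A)|^2(A')^3\,dr\le\int_0^\infty J^2|(u^*)'|^2\le\int_S|\nabla u|^2.$$
This proves Step 1.

**Step 2: a bound at infinity.** Fix $L,\epsilon>0$. We claim that $\mathcal R(v)\ge(1-\epsilon)\Lambda_S(m')$ for every $m'$-admissible $v$ supported in a sufficiently distant disc of radius $L$.

If $w<\infty$, apply (2.3) to the map $(t,y)\mapsto(t,\,w(y+g_-)/(g_++g_-))$.

If $w=\infty$, the doubled disc meets at most one of the two boundary graphs. If it meets neither, translate $v$ into $S$. If it meets, say, $y=g_+(t)$, let $c=\lim g_+'$. The map $(t,y)\mapsto(t,y-g_+(t)+ct)$ transplants $v$ to a half-plane, and (2.3) applies.

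**Step 3: existence.** Let $\mu=\lim_{m'\downarrow m}\Lambda_D(m')\le\Lambda_D(m)$. We show that some $m$-admissible $u$ has $\mathcal R(u)\le\mu$. If $\mu\ge\Lambda_S(m)$, Step 1 provides one.

Suppose $\mu<\Lambda_S(m)$. Take $m_n\downarrow m$ and $m_n$-admissible $u_n$ with $\|u_n\|_2=1$ and $\mathcal R(u_n)\to\mu$. Along a subsequence, $u_n\to u$ weakly in $H^1$, almost everywhere, and in $L^2$ of bounded sets. By Fatou's lemma, $|\{u\ne0\}|\le m$.

Apply (2.4) with a lattice partition at scale $L$. Step 2 gives, for some $R$,
$$\mathcal R(u_n)\ge(1-\epsilon)\Lambda_S(m_n)\Big(1-\int_{D\cap B_R}u_n^2\Big)-CL^{-2}.$$
Since $\Lambda_S$ is continuous by (2.2), choosing $L$ large and $\epsilon$ small shows that $u\ne0$.

Let $q(v)=\int(|\nabla v|^2-\mu v^2)$. Take $\chi^2+\tilde\chi^2=1$, with $\chi=1$ on $B_R$, $\chi=0$ off $B_{2R}$, and gradients $O(1/R)$. Since $\Lambda_D(m_n)\to\mu$, we have $q(\tilde\chi u_n)\ge-o(1)$. Then (2.4) and lower semicontinuity give $q(\chi u)\le CR^{-2}$. Letting $R\to\infty$ gives $q(u)\le0$.

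Thus $\Lambda_D(m)$ is attained, and $\Lambda_D$ is right-continuous. Being nonincreasing, it is lower semicontinuous. By (2.1), $\Lambda_D(m)\to\infty$ as $m\to0$. So $\Lambda_D(m)+\gamma m$ attains its minimum, which solves (P). Boundedness follows from Theorem A. ∎

## 6. The counterexample: proof of Theorem C(2) and C(3)

As in [AG], the container has an edge that gets sharper at infinity. To exclude all volumes, we make the opening of the edge oscillate, so that each cross-sectional profile recurs farther out in a strictly thinner form. We also make the container grow fast enough that even very large drops prefer the edge to the region near the origin.

In this section $d\ge3$ and $p\in\{1,2\}$. Constants $c,C$ depend only on $d$.

### 6.1. Two elementary estimates

**Lemma 5.**

(i) *Let $K$ be open and convex, and let $u$ be $m$-admissible on $K$. If $|K\cap B_s(P)|\ge2m$ for all $P$ in a measurable set $A\subset K$, then $\|u\|_{L^p(A)}\le Cs\|\nabla u\|_{L^p(K)}$.*

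(ii) *Let $K=\{(x,z):x\in G,\ 0<z<h(x)\}$, where $h>0$ is $1$-Lipschitz on $G\subset\mathbb R^{d-1}$. For $P=(x_0,z_0)\in K$,*
$$|K\cap B_{4s}(P)|\ge\int_{G\cap B_{2s}(x_0)}\min\{h,s\}\,dx.$$

*Proof.* (i) On a bounded convex set $K'$, the Poincaré inequality $\|u-u_{K'}\|_p\le\operatorname{diam}(K')\|\nabla u\|_p$ holds, where $u_{K'}$ is the mean ([AD] for $p=1$; Payne–Weinberger, see [Be], for $p=2$). If $u$ vanishes on half of $K'$, then $\|u\|_p\le3\|u-u_{K'}\|_p$. Apply this to $K'=K\cap B_s(P)$ and sum over a maximal $s$-separated set of points $P\in A$.

(ii) For $x\in G\cap B_{2s}(x_0)$ we have $h(x)>z_0-2s$. So $(0,h(x))\cap(z_0-3s,z_0+s)$ has length at least $\min\{h(x),s\}$. ∎

### 6.2. Thinner wedges are uniformly better

A *profile* is a smooth, concave, strictly increasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$ and $\phi'(0)\le1$. Write $x=(t,\rho,x'')\in\mathbb R\times\mathbb R\times\mathbb R^{d-3}$, and put
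$$W_\phi=\{(x,z):\rho>0,\ 0<z<\phi(\rho)\},\qquad\Lambda_\phi=\Lambda_{W_\phi}.$$
Define $r=r_\phi(m)$ by $r^{d-1}\phi(r)=m$. Then
$$c\,r^{-p}\le\Lambda_\phi(m)\le C\,r^{-p}.\tag{6.1}$$
For the upper bound, test with $(r/2-|x|)_+$ and use $\phi(r/8)\ge\phi(r)/8$. For the lower bound, Lemma 5(ii) gives $|W_\phi\cap B_{4s}(P)|\ge cs^{d-1}\phi(s)\ge2m$ when $s=Cr$, and Lemma 5(i) applies.

**Lemma 6.** *For each $A>1$ there are $\eta_0,c_0>0$, depending only on $A$ and $d$, with the following property. For every profile with $\phi'(0)\le\eta_0$, every $a\in[1,A]$ and every $m>0$,*
$$\Lambda_\phi(m)\ge\big(1+c_0(a-1)\big)\Lambda_{\phi/a}(m).$$

*Proof.* Write $\Lambda=\Lambda_\phi(m)$. Take a minimizing sequence $u_n\ge0$ with $\|u_n\|_p=1$ and $\mathcal R(u_n)\le2\Lambda$. Along a subsequence, the limits
$$E_t=\lim\frac p2\int|\nabla u_n|^{p-2}(\partial_tu_n)^2,\qquad E_z=\lim\frac p2\int|\nabla u_n|^{p-2}(\partial_zu_n)^2$$
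exist; the integrands are taken to be $0$ where $\nabla u_n=0$. By concavity of $s\mapsto s^{p/2}$, for $\alpha_1,\alpha_2\ge-1$,
$$\limsup\int\big(|\nabla u_n|^2+\alpha_1(\partial_tu_n)^2+\alpha_2(\partial_zu_n)^2\big)^{p/2}\le\Lambda+\alpha_1E_t+\alpha_2E_z.\tag{6.2}$$

*The quantity $E_t$ is not small.* Concavity of $\phi$ gives $r_\phi(m/\kappa)\le\kappa^{-1/d}r_\phi(m)$ for $\kappa\geq 1$. By (6.1), there is $\kappa=\kappa(d)$ with $\Lambda_\phi(m/\kappa)\ge2\Lambda$. Testing with $u_n(\kappa t,\rho,x'',z)$ and using (6.2) gives $2\Lambda\le\Lambda+(\kappa^2-1)E_t$. So $E_t\ge\Lambda/\kappa^2$.

*The quantity $E_z$ is small.* Write $u=u_n$, and regard the vertical average
$$\bar u(x)=\int_0^1u(x,\sigma\phi(\rho))\,d\sigma$$
as a function on $W_\phi$. Differentiation and Jensen's inequality give
$$\|\nabla\bar u\|_p\le\|\nabla_xu\|_p+\eta_0\|\nabla u\|_p.\tag{6.3}$$

Let $s=Cm^{1/d}$ with $C$ large. On $\{\phi\le s\}$, the one-dimensional Poincaré inequality bounds the $L^p$ norm of $u-\bar u$ by $s\|\partial_zu\|_p$. At points where $\phi>s$, Lemma 5(ii) gives $|W_\phi\cap B_{4s}(P)|\ge cs^d\ge2m$. By Lemma 5(i), the $L^p$ norm of $u$ on $\{\phi>s\}$ is at most $Cs\|\nabla u\|_p$. By Jensen's inequality the same holds for $\bar u$. Since $m\le\eta_0r^d$, (6.1) yields
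$$\|u-\bar u\|_p\le Cm^{1/d}\Lambda^{1/p}\le C\eta_0^{1/d}=:\delta^2.$$

Set $\tau=\delta m^{-1/p}$ and $v=(\bar u-\tau)_+$. Chebyshev's inequality on $\{u=0\}$ gives $|\{v>0\}|\le(1+\delta^p)m$. Also
$$\|v\|_p\ge\|(u-\tau)_+\|_p-\delta^2\ge1-\delta-\delta^2.$$
Use (2.2), (6.3), and (6.2) with $(\alpha_1,\alpha_2)=(0,-1)$. We obtain
$$\frac{1-\delta-\delta^2}{1+\delta^p}\,\Lambda^{1/p}\le(\Lambda-E_z)^{1/p}+\eta_0\Lambda^{1/p}.$$
So $E_z/\Lambda\to0$ as $\eta_0\to0$, uniformly in $\phi$ and $m$. Choose $\eta_0$ so that $A^2E_z\le\Lambda/(2\kappa^2)$.

*Conclusion.* The function $u_n(t/a,\rho,x'',az)$ is $m$-admissible on $W_{\phi/a}$. By (6.2),
$$\Lambda_{\phi/a}(m)\le\Lambda-(1-a^{-2})(E_t-a^2E_z)\le\Lambda\Big(1-\frac{a-1}{2A\kappa^2}\Big).\qquad∎$$

### 6.3. The container

Fix $\varepsilon=10^{-4}$. We will choose $M\ge1$ large, and then $\eta>0$ small, depending only on $d$. For $t\ge e$ and $\rho\ge0$ put
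$$a(t)=1+Mt^{-\varepsilon},\qquad\beta(t)=t^{-\varepsilon\sin^2(\log\log t)},$$
$$f_j(\rho)=(1+\rho)^{j/4}-1\quad(j=1,3),\qquad \phi_\beta=\eta(f_1+\beta f_3),\qquad\Phi(t,\rho)=a(t)\,\phi_{\beta(t)}(\rho).$$
Define
$$D=\big\{(t,y,x'',z):\ t>e,\ \ 0<y<t^{3/4},\ \ x''\in\mathbb R^{d-3},\ \ 0<z<\Phi(t,\,t^{3/4}-y)\big\}.$$
On $D$ we write $\rho=t^{3/4}-y$. This function is $2$-Lipschitz.

We have $t^{-\varepsilon}\le\beta(t)\le1$, and $\beta(t)$ takes every value in $(0,1]$ at arbitrarily large $t$. Direct differentiation shows that $b=a$ and $b=a\beta$ satisfy, for every $M$,
$$t|b'|+t^2|b''|\le12\varepsilon b\le b/100.\tag{6.4}$$
We require $3\eta(1+M)\le1$. Then each $\Phi(t,\cdot)$ is a profile, and the height function of $D$ is $1$-Lipschitz.

**Convexity.** The base $\{t>e,\ 0<y<t^{3/4}\}$ is convex. So it suffices to show that $b(t)f(\rho)$ is concave on it, for $f\in\{f_1,f_3\}$ and $b$ satisfying (6.4).

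Along a line, with $\dot t=\tau$ and $\dot\rho=\xi$, the second derivative is
$$bf''\xi^2+2b'f'\tau\xi+\big(b''f-\tfrac3{16}t^{-5/4}bf'\big)\tau^2 .$$
Put $N=1+\rho\le2t^{3/4}$. Then $f''\le-f'/(4N)$, $f\le4Nf'$ and $t^{-5/4}\ge N/(2t^2)$. With $X=\xi/N$ and $Y=\tau/t$, the second derivative is at most
$$bf'N\Big(-\tfrac14X^2+\tfrac2{100}|XY|+\big(\tfrac4{100}-\tfrac3{32}\big)Y^2\Big)\le0.$$

**Volume of balls.** Let $P\in D$ have coordinates $t,\rho$, and let $r>0$. Put $T=t+r$ and $s=\frac14\min\{r,T^{3/4}\}$. We claim that
$$|D\cap B_{4r}(P)|\ge c\,r^{d-2}s\,\min\{r,\Phi(T,s+\rho)\}.\tag{6.5}$$
Consider the base points with $t'\in(t+r/2,t+r)$, with $x''$ within $r/2$ of that of $P$, and with
$$\rho'\in(s,2s)\ \text{ if }\rho\le2s,\qquad\rho'\in(\rho-s,\rho)\ \text{ if }\rho>2s.$$
They lie in the base, within distance $2r$ of the projection of $P$, and they form a set of measure $cr^{d-2}s$. They satisfy $t'\in[T/2,T]$ and $\rho'\ge(s+\rho)/3$. By (6.4) and concavity, $\Phi(t',\rho')\ge c\,\Phi(T,s+\rho)$. Lemma 5(ii) gives (6.5).

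Taking $r=1$ gives $\inf_{P\in D}|D\cap B_4(P)|>0$. So the convex sets $D\cap B_4(P)$ contain balls of a fixed radius. Hence $D$ is uniformly Lipschitz, and it has uniform geometry in the sense of [LRV].

**Charts along the edge.** For large $t$, consider the window
$$N_t=D\cap\{|t'-t|<20\sqrt t,\ \rho<20\sqrt t\},$$
where $t'$ is the first coordinate of the variable point. It stays away from the walls $t'=e$ and $y=0$. The map
$$\Psi_t(t',y,x'',z)=(t',\rho,x'',qz),\qquad q=\Phi(t,\rho)/\Phi(t',\rho),$$
is a diffeomorphism of $N_t$ onto the corresponding window of $W_{\Phi(t,\cdot)}$.

By (6.4), $q=1+O(t^{-1/2})$ and $z\,\partial_{t'}q=O(\rho/t)=O(t^{-1/2})$. Moreover,
$$|z\,\partial_\rho q|\le|\Phi_\rho(t,\rho)-q\,\Phi_\rho(t',\rho)|=O(t^{-1/2}).$$
Finally $\partial_{t'}\rho=O(t^{-1/4})$. So $D\Psi_t$ is within $Ct^{-1/4}$ of the reflection $y\mapsto-y$.

### 6.4. A Hardy-type inequality

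Fix $m>0$. Define $r=r(m)$ and $\Lambda_*(m)$ by
$$\eta\,r^{d-1}f_1(r)=m,\qquad\Lambda_*(m)=\inf_{0<\beta\le1}\Lambda_{\phi_\beta}(m).$$
We have $r_{\phi_\beta}(m)\le r$, with convergence to $r$ as $\beta\to0$. So (6.1) gives
$$c\,r^{-p}\le\Lambda_*(m)\le C_1r^{-p}.\tag{6.6}$$

**Proposition 7.** *The parameters $M,\eta$ can be chosen so that the following holds for $p=1,2$ and all $m>0$. We have $\Lambda_D(m)=\Lambda_*(m)$, and every $m$-admissible $u$ satisfies*
$$\int_D|\nabla u|^p\ge\Lambda_*(m)\int_D|u|^p+\int_D\frac{|u|^p}{(r(m)+\sqrt t)^p}.\tag{6.7}$$

*Proof.* **Upper bound.** Fix $\beta\in(0,1]$, and choose $t_n\to\infty$ with $\beta(t_n)=\beta$. By cutting off and compressing slightly, we can approach $\Lambda_{\phi_\beta}(m)$ with functions whose support is bounded and has measure less than $m$. Translate such a function by $t_n$, stretch it in $z$ by the factor $a(t_n)\to1$, and pull it back by $\Psi_{t_n}$. This gives $\Lambda_D(m)\le\Lambda_*(m)$. It remains to prove (6.7).

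**Localization.** The function $L=r+\sqrt t$ is $\frac12$-Lipschitz on $D$. Choose a maximal family of points $P_i\in D$ for which the balls of center $P_i$ and radius $L(P_i)/10$ are disjoint. Let $B^i$ be the ball of center $P_i$ and radius $L(P_i)$.

The concentric balls of half this radius cover $D$. On $B^i\cap D$ we have $\frac12\le L/L(P_i)\le\frac32$, so the $B^i$ have bounded overlap in $D$. Hence there are cutoffs $\chi_i$ supported in $B^i$ with
$$\sum\chi_i^p=1,\qquad\sum|\nabla\chi_i|^p\le C_2L^{-p}\qquad\text{on }D.$$
By (2.4), it suffices to show that every $m$-admissible $v$ supported in one ball $B^i$ satisfies
$$\mathcal R(v)\ge\Lambda_*(m)+(C_2+1)\sup_{B^i\cap D}L^{-p}.\tag{6.8}$$
Let $\delta=\delta(d)\in(0,1)$ be small.

**Case 1: $|D\cap B_{\delta r}(P)|\ge2m$ for all $P\in B^i\cap D$.** Lemma 5(i) gives $\mathcal R(v)\ge c(\delta r)^{-p}$. Fix $\delta$ so that this is at least $(C_1+C_2+1)r^{-p}$. Since $L\ge r$, (6.8) follows from (6.6).

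**Case 2: $|D\cap B_{\delta r}(P)|<2m$ for some $P\in B^i\cap D$.** We first show that $P$ is far out and close to the edge. By convexity, $|D\cap B_{4r}(P)|\le2(4/\delta)^dm$. In the notation of (6.5), this gives
$$s\,\min\{r,\Phi(T,s+\rho)\}\le C\eta\,r f_1(r).\tag{6.9}$$

Suppose $r\ge T^{3/4}$, so that $s=T^{3/4}/4$. The minimum in (6.9) is at least
$$\Phi(T,s)\ge c\eta MT^{-2\varepsilon}s^{3/4}.$$
Since $rf_1(r)\le T^{5/4}$, we obtain $MT^{21/16-2\varepsilon}\le CT^{5/4}$. This is impossible for large $M$.

So $s=r/4$. For small $\eta$, the minimum in (6.9) cannot equal $r$, because $f_1(r)\le r$. By concavity of $\Phi(T,\cdot)$, we get
$$a(T)\big(f_1(r+\rho)+\beta(T)f_3(r+\rho)\big)\le Cf_1(r).$$
Since $f_3(\sigma)\ge\sigma^{1/2}f_1(\sigma)$ and $\beta(T)\ge T^{-\varepsilon}$, it follows that
$$a(T)\le C,\qquad r+\rho\le CT^{2\varepsilon}.$$
The first inequality gives $T^\varepsilon\ge M/C$. For large $M$, the second then gives $t\ge T/2$. So there is $A=A(d)>1$ with
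$$a(t)\le A,\qquad r+\rho\le Ct^{2\varepsilon},\qquad t^\varepsilon\ge M/A.\tag{6.10}$$

Take $\eta_0,c_0$ from Lemma 6 for this $A$, and require $\eta(1+M)\le\eta_0$. By (6.10), choosing $M$ large makes $t$ as large as we wish, uniformly in $m$.

In particular $r+\rho\le\sqrt t$. Then $L(P_i)\le4\sqrt t$ and $B^i\subset B_{8\sqrt t}(P)$. So $v$ is supported in $N_t$, away from the artificial sides of that window. Apply (2.3) to $\Psi_t$, and then Lemma 6 with $a=a(t)\ge1+t^{-\varepsilon}$:
$$\mathcal R(v)\ge(1-Ct^{-1/4})\Lambda_{\Phi(t,\cdot)}(m)\ge(1-Ct^{-1/4})(1+c_0t^{-\varepsilon})\Lambda_*(m).$$
On the other hand, by (6.6) and (6.10),
$$\sup_{B^i\cap D}L^{-p}\le Ct^{-p/2}\le C(r/\sqrt t)^p\Lambda_*(m)\le Ct^{2\varepsilon-1/2}\Lambda_*(m).$$
For large $t$, the gain $c_0t^{-\varepsilon}$ exceeds both errors, which proves (6.8).

The constants were chosen in the order $\delta$, $A$, $(\eta_0,c_0)$, $M$, $\eta$. None depends on $m$. ∎

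### 6.5. Conclusion

Take $p=2$. Proposition 7 and (6.6) give $\mathcal R(u)>\Lambda_D(m)>0$ for every $m$-admissible $u$. So (C) has no solution. A solution of (P) would solve (C) for its own volume. This proves Theorem C(2).

Take $p=1$, and let $I(v)=\inf\{\operatorname{Per}(E;D):E\subset D,\ |E|=v\}$. The isoperimetric profile of an unbounded convex body of uniform geometry is positive and concave [LRV]. So $I(v)/v$ is nonincreasing, and the coarea formula gives
$$I(m)\le m\Lambda_D(m)=m\Lambda_*(m).$$

Let $E\subset D$ have volume $m$ and finite perimeter. Choose $u_n\in W^{1,1}(D)$ and $\tau_n\downarrow0$ with
$$\|u_n-\mathbf 1_E\|_1\le\tau_n^2,\qquad\int_D|\nabla u_n|\to\operatorname{Per}(E;D).$$
The functions $(u_n-\tau_n)_+$ are $(m+\tau_n)$-admissible for large $n$, and they converge to $\mathbf 1_E$ in $L^1$. Both $r(\cdot)$ and, by (2.2), $\Lambda_*(\cdot)$ are continuous. Passing to the limit in (6.7) gives
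$$\operatorname{Per}(E;D)\ge m\Lambda_*(m)+\int_E\frac{1}{r(m)+\sqrt t}>I(m).$$
This proves Theorem C(3). ∎

## References

[AD] G. Acosta, R. G. Durán, *An optimal Poincaré inequality in $L^1$ for convex domains*, Proc. Amer. Math. Soc. 132 (2004).

[AF] R. A. Adams, J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

[Af] D. G. Afonso, *Non-radial minimizers for the first eigenvalue of the Laplacian in cones and a related overdetermined problem*, arXiv:2609.12879.

[An] G. Antonelli, *Isoperimetric problems and lower bounds on curvature*, arXiv:2509.18618.

[AG] G. Antonelli, F. Glaudo, *Nonexistence of isoperimetric sets in spaces of positive curvature*, arXiv:2306.13052.

[AP] G. Antonelli, M. Pozzetta, *Isoperimetric problem and structure at infinity on Alexandrov spaces with nonnegative curvature*, arXiv preprint, 2023.

[Be] M. Bebendorf, *A note on the Poincaré inequality for convex domains*, Z. Anal. Anwend. 22 (2003).

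[Bu] D. Bucur, *Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian*, Arch. Ration. Mech. Anal. 206 (2012).

[BV] G. Buttazzo, B. Velichkov, *The spectral drop problem*, arXiv:1406.1627.

[CIP] P. Caldiroli, A. Iacopetti, F. Pacella, *A shape optimization problem in cylinders and related overdetermined problems*, arXiv:2409.09448.

[HP] A. Henrot, M. Pierre, *Shape Variation and Optimization*, EMS, 2018.

[HHM] H. Howards, M. Hutchings, F. Morgan, *The isoperimetric problem on surfaces*, Amer. Math. Monthly 106 (1999).

[IPW] A. Iacopetti, F. Pacella, T. Weth, *Existence of nonradial domains for overdetermined and isoperimetric problems in nonconvex cones*, Arch. Ration. Mech. Anal. 245 (2022).

[LRV] G. P. Leonardi, M. Ritoré, E. Vernadakis, *Isoperimetric inequalities in unbounded convex bodies*, Mem. Amer. Math. Soc. 276 (2022); arXiv:1606.03906.

[LW] X. Liang, W. Wang, *Volume-dependent geometry and symmetry transitions of torsion optimizers in infinite cylinders*, arXiv:2610.25267.

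[MP] D. Mazzoleni, A. Pratelli, *Existence of minimizers for spectral problems*, J. Math. Pures Appl. 100 (2013).

[RTV] E. Russ, B. Trey, B. Velichkov, *Existence and regularity of optimal shapes for elliptic operators with drift*, arXiv:1810.07943.
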